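\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Equal Hook Numbers and Products of Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent We give a short proof of Craven's theorem that, for fixed $k$ and $\ell$, every large enough symmetric group has $k$ different irreducible character degrees of multiplicity at least $\ell$. We prove it in its strong form, in which the $\ell$ characters of each degree come from partitions with the same hook numbers. The method is to record the corners of a Young diagram in a polynomial, and then to multiply these polynomials. It also doubles the exponent in Craven's lower bound for the largest multiplicity of a degree.

\section{Introduction}

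Our subject is the following theorem of Craven \cite{craven}.

\begin{thm}\label{degrees}
Fix positive integers $k$ and $\ell$. If $n$ is large enough, then there are $k$ different integers, each of which is the degree of at least $\ell$ irreducible complex characters of $S_n$.
\end{thm}

In particular, the largest multiplicity $m(n)$ of a character degree of $S_n$ tends to infinity. This was the case left open in Moret\'o's work \cite{moreto} on Brauer's Problem 1. Together with that work, it shows that only finitely many finite groups have all their degree multiplicities below a given bound.

The irreducible characters $\chi_\lambda$ of $S_n$ are labelled by the partitions $\lambda$ of $n$. The \emph{hook} of a box in the Young diagram of $\lambda$ consists of that box, the boxes to its right and the boxes below it, and its size is the \emph{hook number} of the box. If $H(\lambda)$ is the multiset of hook numbers, the formula of Frame, Robinson and Thrall \cite{frt} reads
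\[ \chi_\lambda(1)=\frac{n!}{\prod_{h\in H(\lambda)}h}. \]
We call the denominator the \emph{hook product}. Theorem \ref{degrees} therefore follows from the full result of \cite{craven}, which is what we shall prove.

\begin{thm}\label{main}
Fix positive integers $k$ and $\ell$. If $n$ is large enough, then there are $k$ pairwise disjoint sets, each consisting of $\ell$ partitions of $n$, such that partitions in the same set have equal multisets of hook numbers, while partitions in different sets have different hook products, and hence different multisets of hook numbers.
\end{thm}

Conjugate partitions have the same hook numbers, and Herman and Chung \cite{hc} found non-conjugate pairs with this property. The only earlier proof of Theorem \ref{main} that we know is Craven's. It doubles a set of partitions with equal hook numbers by passing to their \emph{enveloping partitions}, and justifies this through a theory of infinite diagrams and periodic families. It then runs the construction from enough starting partitions to cover all residue classes of $n$. A second construction, vertical expansion, is combined with Bertrand's Postulate to separate the hook products.

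We keep two of Craven's ideas: doubling by means of a nearly square rectangle and its conjugate, and reaching large $n$ by lengthening a fixed number of rows. The new observation is that both are instances of multiplying polynomials. A partition has a corner polynomial $f$, and its hook numbers carry the same information as $f(x)f(x^{-1})$, which is multiplicative in $f$. This one fact replaces all of the matching of hook numbers in \cite{craven}. A single further multiplication reaches any large $n$, and it contains a free parameter that separates the hook products by their size. Apart from the hook formula, which is needed only to pass to Theorem \ref{degrees}, the one result we quote is Stirling's estimate $\log N!=N\log(N/e)+O(\log N)$.

The proof gives an explicit bound with no extra work.

\begin{cor}\label{bound}
Let $s\geq0$ be an integer. If $n\geq 14\cdot 9^s$, then some $2^s$ partitions of $n$ have the same multiset of hook numbers. Hence $m(n)>\frac12(n/14)^{\log_9 2}$ for $n\geq14$, where $\log_9 2=0.315\ldots$.
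\end{cor}

For comparison, the original construction gives $m(n)\geq 2^s$ for $n\geq 3\cdot 81^s$ and $s$ large \cite{cravenbounds}. Computations for small $n$ can be found in \cite{cravenmult}.

\section{Definitions and Preliminaries}

We write $|\lambda|$ for the number of boxes of $\lambda$, its \emph{weight}, and use exponents for repeated parts. Following \cite{craven}, a set of partitions with a common multiset of hook numbers is a \emph{cluster}. The members of a cluster have the same weight and the same hook product.

The \emph{rim} of $\lambda$ is the path of unit east and north steps that follows the boundary of the diagram from its bottom-left corner to its top-right corner. It has an east step at the foot of each column and a north step at the end of each row. Write $t(\lambda)$ for its length, and number its steps $0,1,\dots,t(\lambda)-1$ in order.

We use the classical description of hook numbers by the rim (see \cite{jk}). The column with east step $i$ and the row with north step $j$ meet in a box of $\lambda$ exactly when $i<j$, and \emph{the hook number of this box is $j-i$}. Indeed, the steps $i,\dots,j$ comprise one step for each column and each row that the hook meets, and a hook of $h$ boxes meets $h+1$ rows and columns in all. In particular, the hook numbers in a row are distinct, and all are less than $t(\lambda)$.

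Let $0=e_0<e_1<\dots<e_{2d}=t(\lambda)$ be the distances along the rim of its ends and its turning points. (Up to a shift, these are Kerov's interlacing coordinates \cite{kerov}.) The \emph{corner polynomial} of $\lambda$ is
\begin{equation}\label{corner}
f_\lambda=1-x^{e_1}+x^{e_2}-\dots+x^{e_{2d}}.
\end{equation}
The maximal straight pieces of the rim are the \emph{sides} of $\lambda$. The side from $e_i$ to $e_{i+1}$ is horizontal for even $i$ and vertical for odd $i$. The lengths of the sides determine $\lambda$ and may be any positive integers, so \emph{every polynomial of the form \eqref{corner} is the corner polynomial of exactly one partition}.

For example, $(5,2,2)$ has sides of lengths $2,2,3,1$ and corner polynomial $1-x^2+x^4-x^7+x^8$. The rectangle $(p^q)$ has corner polynomial $1-x^p+x^{p+q}$, and the empty partition has corner polynomial $1$.

Finally, for a Laurent polynomial $g$ write $\bar g(x)=g(x^{-1})$, and put
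\[ D=(1-x)(1-x^{-1}),\qquad T_\lambda=\sum_{h\in H(\lambda)}(x^h+x^{-h}). \]
Clearly $T_\lambda$ and $H(\lambda)$ determine each other, and $T_\lambda(1)=2|\lambda|$.

\section{The Hook Identity}

The following identity is known in other forms. It is a one-variable case of the character formula for tangent spaces to the Hilbert scheme of points in the plane \cite[Chapter 5]{nakajima}; see also \cite[Section 8]{hanxiong} for hook sums in terms of corners. We give a direct proof.

\begin{lem}[Hook Identity]
For every partition $\lambda$ we have $f_\lambda\bar f_\lambda=1-DT_\lambda$.
\end{lem}

\begin{proof}
Let $B$ be the set of numbers of the north steps, and let $\beta=\sum_{j\in B}x^j$. The vertical side from $e_i$ to $e_{i+1}$ contributes $x^{e_i}-x^{e_{i+1}}$ to $(1-x)\beta$, so
\[ f_\lambda=1-(1-x)\beta. \]
The hook numbers in the row with north step $j$ are $1,\dots,j$, except for the differences $j-i$ with $i\in B$ and $i<j$. Summing over the rows gives
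\[ T_\lambda=\sum_{j\in B}(x^{-j}+x^{-j+1}+\dots+x^j)-\beta\bar\beta, \]
where the two constant terms, both equal to $|B|$, cancel. Since
\[ D\,(x^{-j}+\dots+x^j)=(1-x)x^j+(1-x^{-1})x^{-j}, \]
we obtain $DT_\lambda=(1-x)\beta+(1-x^{-1})\bar\beta-D\beta\bar\beta=1-f_\lambda\bar f_\lambda$.
\end{proof}

Reversing the coefficients of one factor of $f$ does not change $f\bar f$. This is the standard way to produce homometric sets, that is, sets with the same multiset of differences \cite{rs}, and we borrow it here. It explains, for instance, the pair $(j+6,j+3,j+3,2)$ and $(j+5,j+5,j+2,1,1)$ of Herman and Chung, whose corner polynomials are
\[ (1-x^2+x^3)(1-x^{j+4}+x^{j+7})\quad\text{and}\quad(1-x+x^3)(1-x^{j+4}+x^{j+7}). \]

\section{The Product Lemma}

A product of two corner polynomials is again a corner polynomial, provided that the terms of one factor are far enough apart.

\begin{lem}[Product Lemma]
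Let $\lambda$ and $\nu$ be partitions such that every side of $\nu$ is longer than $t(\lambda)$. Then $f_\lambda f_\nu$ is the corner polynomial of a partition $\lambda*\nu$, and:
\begin{enumerate}
\item $H(\lambda*\nu)$ depends only on $H(\lambda)$ and $H(\nu)$;
\item $|\lambda*\nu|=|\lambda|+|\nu|$ and $t(\lambda*\nu)=t(\lambda)+t(\nu)$;
\item if $\nu$ has a horizontal side of length $v$, then $\lambda*\nu$ has one of length $v-t(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $f_\nu=\sum_{i=0}^{2d}(-1)^ix^{e_i}$, so that $f_\lambda f_\nu$ is the sum of the blocks $(-1)^ix^{e_i}f_\lambda$. The exponents in the $i$th block run from $e_i$ to $e_i+t(\lambda)$, so each block ends before the next begins. The signs in the $i$th block alternate, starting and finishing with $(-1)^i$. Hence $f_\lambda f_\nu$ has the form \eqref{corner}. For even $i<2d$, its consecutive terms $x^{e_i+t(\lambda)}$ and $-x^{e_{i+1}}$ give the horizontal side in (iii).

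By the Hook Identity, $1-DT_{\lambda*\nu}=(1-DT_\lambda)(1-DT_\nu)$, and so
\[ T_{\lambda*\nu}=T_\lambda+T_\nu-DT_\lambda T_\nu. \]
This proves (i), and setting $x=1$ gives the weight in (ii). The rim lengths add because they are the degrees of the corner polynomials.
\end{proof}

Large clusters now come from multiplying rectangles. Put $t_s=(3^{s+1}-3)/2$, so that $t_0=0$ and $t_{s+1}=3t_s+3$.

\begin{cor}\label{doubling}
For each $s\geq0$ there is a cluster $\Lambda_s$ of $2^s$ partitions, each of rim length $t_s$.
\end{cor}

\begin{proof}
Let $\Lambda_0$ consist of the empty partition. Given $\Lambda_s$, put $p=t_s+1$, and let $\Lambda_{s+1}$ consist of all $\lambda*\rho$, where $\lambda\in\Lambda_s$ and $\rho$ is one of the rectangles $(p^{p+1})$ and $((p+1)^p)$. These rectangles are conjugate, so they have the same hook numbers. By the Product Lemma, $\Lambda_{s+1}$ is a cluster, with rim length $t_s+2p+1=t_{s+1}$. The $2^{s+1}$ products are distinct: the terms of $f_\lambda f_\rho$ of degree less than $p$ recover $f_\lambda$, and division then recovers $f_\rho$.
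\end{proof}

Thus $\Lambda_1=\{(1^2),(2)\}$, and $\Lambda_2$ consists of
\[ (1^2)*(4^5)=(5,5,4,4,2,1,1),\qquad (2)*(4^5)=(6,4,4,3,3,2) \]
and their conjugates. The doubling step is a slight variant of Craven's: his enveloping partition of $\lambda$ has corner polynomial $f_\lambda\cdot(1-x^t+x^{2t})$ with $t=t(\lambda)$, the borderline case in which neighbouring blocks just touch.

\section{One More Factor: The Proof of Theorem \ref{main}}

It remains to adjust the weight and to separate the hook products. One multiplication does both.

\begin{thm}\label{growth}
Fix integers $s\geq0$ and $a>t_s$. For every $n\geq6a^2$ there is a cluster of $2^s$ partitions of $n$, and these clusters can be chosen so that their hook products $P_a(n)$ satisfy
\[ \log P_a(n)=n\log\frac{n}{ea}+O(\log n)\qquad\text{as }n\to\infty. \]
\end{thm}

Here and below, implied constants may depend on $a$ and $s$. The estimate says that the corresponding character degree is $a^n$, up to a factor bounded by a power of $n$.

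Let us first see why this gives Theorem \ref{main}. Choose $s$ with $2^s\geq\ell$, and apply Theorem \ref{growth} with each of $a=t_s+1,\dots,t_s+k$. Since $P_a(n)^{1/n}/n\to1/(ea)$, the $k$ hook products are pairwise different for all large $n$. The $k$ clusters are then disjoint, and we keep $\ell$ partitions from each.

For Corollary \ref{bound}, take $a=t_s+1<3^{s+1}/2$, so that $6a^2<14\cdot9^s$. The bound on $m(n)$ follows by taking the largest $s$ with $14\cdot9^s\leq n$.

\begin{proof}[Proof of Theorem \ref{growth}]
Let $w$ be the common weight of the partitions in the cluster $\Lambda_s$ of Corollary \ref{doubling}. They have fewer than $a$ rows and fewer than $a$ columns, so $w<a^2$. Choose $u$ with $a\leq u<2a$ and $u\equiv n-w\pmod a$. Then
\[ n-w=(2a+1)u+av \]
for some integer $v$. As $n-w>5a^2$ and $(2a+1)u<4a^2$, we have $v>a$. The partition
\[ \nu=\bigl((u+v)^a,\,u^{a+1}\bigr) \]
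has weight $n-w$, and its sides have lengths $u$, $a+1$, $v$ and $a$, all greater than $t_s$. By the Product Lemma, $\{\lambda*\nu:\lambda\in\Lambda_s\}$ is a cluster of partitions of $n$. It has $2^s$ members, because the polynomials $f_\lambda f_\nu$ are distinct.

Now let $\mu$ be any member of this cluster. By the Product Lemma again, $\mu$ has a horizontal side of length $L=v-t_s=n/a+O(1)$, and
\[ t(\mu)=t_s+u+v+2a+1<L+6a. \]
So fewer than $6a$ steps of the rim lie outside this side. The $L$ columns standing on the side therefore form a rectangle of some height $b<6a$, and the other columns contain fewer than $36a^2$ boxes in all. In particular, $bL=n+O(1)$.

All hook numbers of $\mu$ are less than $L+6a$, and each of the $b$ rows of the rectangle contains $L$ distinct ones. Hence
\[ (L!)^b\leq P_a(n)\leq\bigl((L+6a)!\bigr)^b\,(L+6a)^{36a^2}. \]
By Stirling's estimate, the logarithm of each bound is
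\[ bL\log\frac Le+O(\log n)=n\log\frac{n}{ea}+O(\log n). \]
This proves Theorem \ref{growth}, and with it Theorems \ref{main} and \ref{degrees}.
\end{proof}

\end{document}
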